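\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\num}{\mathrm{num}}
\newcommand{\pow}{\mathrm{pow}}
\newcommand{\acc}{\mathrm{acc}}

\title{The complexity of equivalence problems for\\ streaming string transducers and HDT0L systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming string transducer reads its input once and builds its output by concatenating the contents of finitely many registers. HDT0L systems are the one-state case. Equivalence (do two given machines compute the same function?) has long been known to be decidable for these models, but a polynomial time algorithm had not been ruled out. We prove that equivalence is $\PSPACE$-hard for HDT0L systems and $\coNP$-hard for HD0L systems. For finite-copying streaming string transducers we show that it is $\PSPACE$-complete. For the copyless transducers of Alur and \v{C}ern\'y, equivalence does not belong to $\NL$, and under the exponential time hypothesis it cannot be decided in time $N^{o(\log N/\log\log N)}$. The lower bounds come from a version of Barrington's nested commutators that needs no inverses: a concatenation of words, each depending on a single bit, can be constant on the whole Boolean cube with the exception of one point.
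\end{abstract}

\section{Introduction}

Deciding whether two finite descriptions define the same word-valued function is one of the classical tasks of formal language theory. A central instance in the 1970s was the D0L sequence equivalence problem: given morphisms $g,h$ of a free monoid and a word $w$, is $g^n(w)=h^n(w)$ for all $n$? Culik and Fri\v{s} \cite{CF77} proved it decidable. The solution of Ehrenfeucht's conjecture \cite{AL85} later led to algorithms for much more general models. These algorithms terminate because of Hilbert's basis theorem, and they reveal little about how hard the problems really are.

This paper proves lower bounds for two closely related models, HDT0L systems and streaming string transducers. Both can store, copy, discard and concatenate words, but neither can inspect a stored word. This is why lower bounds are difficult to obtain. For two-way transducers \cite{Gur82} or partial tree transducers \cite{SMK18}, equivalence is hard simply because it is hard to compare the domains. In our models no such argument is available, and the hardness has to come from equality of words.

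\subparagraph{HDT0L systems.}
An HDT0L system consists of a word $\omega\in R^*$, a morphism $\sigma_c\colon R^*\to R^*$ for every input letter $c$, and a morphism $\iota\colon R^*\to\Sigma^*$. It computes the function
\[ c_1\cdots c_n\ \longmapsto\ \iota(\sigma_{c_1}(\cdots\sigma_{c_n}(\omega)\cdots)). \]
With only one input letter it is an HD0L system. Omitting $\iota$ gives DT0L and D0L systems, respectively. Equivalence always means equality of the computed functions, which is called sequence equivalence in the literature. The following is known:
\begin{itemize}
\item Equivalence of HDT0L systems is decidable \cite{CK86}; a short proof is in \cite{Hon00}. Decidability extends to deterministic top-down tree-to-string transducers \cite{SMK18}.
\item The problem reduces to zeroness of polynomial automata, which gives an Ackermannian upper bound \cite{BDSW17}. The lower bounds for polynomial automata in \cite{BDSW17} use multiplication by zero, for which concatenation offers no direct substitute.
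\item For D0L systems over a fixed alphabet, equivalence belongs to $\Ptime$ \cite{Ruo08}. For marked D0L systems over $n$ letters it suffices to compare $2n+1$ terms \cite{Hon12}.
\end{itemize}

\subparagraph{Streaming string transducers.}
A streaming string transducer (SST for short) is a deterministic finite automaton with registers that hold words. In each step, every register is overwritten by a concatenation of registers and letters. The transducer is \emph{copyless} if no step uses a register twice. It is \emph{finite-copying} if the number of copies of a register that reach the output is bounded independently of the input.
\begin{itemize}
\item Copyless SSTs were introduced by Alur and \v{C}ern\'y and compute exactly the MSO-definable string functions \cite{AC10}. Allowing a bounded number of copies does not increase their expressive power \cite{AFT12,FR21}.
\item Equivalence of copyless SSTs belongs to $\PSPACE$ \cite{AC11,AD11}, and it inherits $\NL$-hardness from finite automata. This gap has remained open since the model was introduced; see \cite{MP19} for a survey.
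\item The equivalence problems for unrestricted SSTs and for HDT0L systems reduce to each other in polynomial time \cite{FR21}.
\end{itemize}
To our knowledge, all previous results were consistent with a polynomial time algorithm for unrestricted SSTs, and with membership in $\NL$ for copyless ones.

\subparagraph{Main results.}
We answer the question of polynomial time solvability in the negative, under standard assumptions, for HDT0L systems, HD0L systems and all three kinds of SSTs.

\begin{theorem}\label{thm:hdt0l}
Equivalence of HDT0L systems, and hence of SSTs, is $\PSPACE$-hard. This holds already for finite-copying systems with two input letters and two output letters.
\end{theorem}

\begin{theorem}\label{thm:hd0l}
Equivalence of HD0L systems is $\coNP$-hard.
\end{theorem}

For finite-copying transducers we also prove a matching upper bound. The number of copies is not part of the input and may be exponential, so this does not follow by first translating into a copyless SST.

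\begin{theorem}\label{thm:finite}
Equivalence of finite-copying SSTs is $\PSPACE$-complete.
\end{theorem}

Next we turn to the original model of Alur and \v{C}ern\'y. Here $N$ is the input size and ETH is the exponential time hypothesis. The first statement is unconditional.

\begin{theorem}\label{thm:copyless}
Equivalence of copyless SSTs
\begin{itemize}
\item[(i)] does not belong to $\NSPACE(o(\log^2N/\log\log N))$, and in particular not to $\NL$,
\item[(ii)] cannot be decided in time $N^{o(\log N/\log\log N)}$ unless ETH fails, and
\item[(iii)] does not belong to $\Ptime$ unless $\mathsf{FPT}=\mathsf{W}[1]$.
\end{itemize}
\end{theorem}

We do not determine the exact complexity for copyless SSTs, for HD0L systems, or for unrestricted HDT0L systems. In these cases a gap to the known upper bounds remains.

Our approach comes from the hardness proofs of Figelius, Ganardi, Lohrey and Zetzsche for knapsack and power word problems in wreath products $G\wr\mathbb{Z}$ \cite[Section~6]{FGLZ20}. They take a $G$-program built from nested commutators, following Barrington \cite{Bar89} and \cite{BFLW20}. Each instruction is supplied by a periodic word that depends on one variable only, and the Chinese remainder theorem makes all assignments occur. No component ever holds the whole assignment; it is the product in $G$ that combines the bits. This suits SSTs, whose registers can simulate many automata side by side but cannot combine the answers. The obstacle is that the output of an SST lies in a free monoid, where nothing cancels. Our main construction removes this obstacle.

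A \emph{program} with $k$ variables is a sequence $P$ of instructions $(l,s_0,s_1)$ with $1\le l\le k$ and $s_0,s_1\in\{a,b,\eps\}$. For $\alpha\in\{0,1\}^k$, the word $P(\alpha)$ is obtained by replacing every instruction $(l,s_0,s_1)$ by $s_{\alpha_l}$.

\begin{theorem}\label{thm:and}
For every $k\ge1$ there are distinct words $A_k,B_k\in\{a,b\}^*$ and a program $P_k$ of length at most $3^k(k!)^2$ such that $P_k(1,\dots,1)=B_k$ and $P_k(\alpha)=A_k$ for all other $\alpha\in\{0,1\}^k$. The program can be computed in space $\Oh(k\log(k+1))$.
\end{theorem}

The closest earlier construction that we know is due to Karhum\"aki and Plandowski \cite{KP96}. They use the identity $(ababa)^t=(ab)^ta^t(ba)^t$, which holds for $t\le2$ and fails for $t=3$, and so detects the conjunction of three bits. Our program $P_k$ is long, but it is generated by $k$ morphisms of polynomial size. This is what Theorems~\ref{thm:hdt0l} and~\ref{thm:hd0l} need. Writing $P_k$ out for small $k$ gives Theorem~\ref{thm:copyless}. Consequences for DT0L systems and tree transducers are stated in Section~\ref{sec:applications}.

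\section{Preliminaries}

\subparagraph{Complexity theory.}
Hardness refers to logspace many-one reductions. We use Savitch's theorem, the closure of $\NSPACE(n)$ under complement, and the resulting hierarchy theorem: some language in $\NSPACE(n)$ is not accepted in nondeterministic space $o(n)$ \cite{Imm88,Sze88}. By the sparsification lemma \cite{IPZ01}, ETH implies that satisfiability of 3-CNF formulas with $h$ clauses cannot be decided in time $2^{o(h)}$. The assumption $\mathsf{FPT}\ne\mathsf{W}[1]$ is equivalent to the statement that the existence of an $h$-clique in an $n$-vertex graph cannot be decided in time $f(h)\,n^{\Oh(1)}$ for any computable $f$.

\subparagraph{Finite automata.}
A DFA is a complete deterministic finite automaton. The \emph{intersection problem} asks whether given DFAs $M_1,\dots,M_k$ over the same alphabet accept a common word. Kozen \cite{Koz77} showed that it is $\PSPACE$-complete, and by coding letters in binary this holds over two letters. We need two known variants and include their short proofs. The first goes back to Stockmeyer and Meyer; we encode assignments as in \cite{FGLZ20}.

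\begin{lemma}[cf.~\cite{SM73}]\label{lem:unary}
The intersection problem over a one-letter alphabet is $\NP$-hard.
\end{lemma}

\begin{proof}
Take a 3-CNF formula with variables $X_1,\dots,X_n$, and let $p_1,\dots,p_n$ be the first $n$ primes. A number $t\ge0$ encodes the assignment that makes $X_i$ true exactly when $p_i$ divides $t$. Every assignment is encoded, by the Chinese remainder theorem. The truth value of a clause depends only on $t$ modulo a product of at most three of the primes. It is therefore computed by a cyclic DFA of polynomial size. We take one such DFA for each clause.
\end{proof}

The second variant distributes a work tape among few automata.

\begin{lemma}[cf.~\cite{KI85,Weh14}]\label{lem:tape}
Fix a nondeterministic Turing machine $M$ with a read-only input tape and one work tape. Given an input $x$ and numbers $1\le k\le m$, one can compute in space $\Oh(m/k+\log(|x|+m))$ a list of $k$ DFAs that accept a common word if and only if $M$ has an accepting run on $x$ within the first $m$ work cells. Their total size is $2^{\Oh(m/k)}(|x|+m)^{\Oh(1)}$.
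\end{lemma}

\begin{proof}
The letters are the transitions of $M$. Divide the $m$ cells into $k$ blocks of length at most $\lceil m/k\rceil$. The $l$-th DFA stores the control state, both head positions, and the contents of the $l$-th block, starting from the initial configuration. When it reads a transition, it checks the control state and the input symbol. If the work head is in block $l$, it also checks the work symbol. It then updates the stored data. It moves to a rejecting sink if a check fails or the head leaves the $m$ cells, and it accepts if the control state is accepting. Every work symbol is checked by some DFA, so the commonly accepted words are exactly the accepting runs.
\end{proof}

\section{Transducers}

\subsection{Streaming string transducers}

Fix a non-empty input alphabet $\Delta$ and an output alphabet $\Sigma$. Let $R$ be a finite set of \emph{registers}, disjoint from $\Sigma$. An \emph{expression} is a word over $R\cup\Sigma$. A mapping from $R$ to expressions is always extended to the morphism of $(R\cup\Sigma)^*$ that fixes $\Sigma$. An SST $T$ with registers $R$ consists of
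\begin{itemize}
\item a finite set of states $Q$, an initial state $q_0$, and a transition function $\delta\colon Q\times\Delta\to Q$,
\item an initial valuation $\iota\colon R\to\Sigma^*$,
\item an update $\sigma_{q,c}\colon R\to(R\cup\Sigma)^*$ for all $q\in Q$ and $c\in\Delta$, and
\item an output expression $\omega_q$ for every $q\in Q$.
\end{itemize}
The register contents $\nu_w$ after reading $w\in\Delta^*$ and the output $T(w)$ are defined by
\[ \nu_\eps=\iota,\qquad \nu_{wc}=\nu_w\circ\sigma_{q,c},\qquad T(w)=\nu_w(\omega_q),\qquad\text{where } q=\delta(q_0,w). \]
An HDT0L system is an SST with one state whose updates and output expression contain only registers. We then omit the state from the notation.

The \emph{equivalence problem} for a class of SSTs is the following:
\begin{description}
\item[Input] Two SSTs $T,T'$ from the class, with all words written out explicitly.
\item[Question] Is $T(w)=T'(w)$ for every $w\in\Delta^*$?
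\end{description}

\subsection{Restrictions on copying}

An SST is \emph{copyless} if every register occurs at most once in each $\omega_q$ and, for all $q$ and $c$, at most once in $\prod_{x\in R}\sigma_{q,c}(x)$.

For $q\in Q$ and $z\in\Delta^*$ define the expression $\omega_{q,z}$ by $\omega_{q,\eps}=\omega_q$ and $\omega_{q,cz}=\sigma_{q,c}(\omega_{\delta(q,c),z})$. Induction on $|z|$ gives
\begin{equation}\label{eq:split}
T(wz)=\nu_w(\omega_{q,z})\qquad\text{for } q=\delta(q_0,w).
\end{equation}
The SST is \emph{finite-copying} if there is a number $D$, called a \emph{copy bound}, such that $\omega_{q,z}$ contains at most $D$ occurrences of registers for all reachable $q$ and all $z$. A copyless SST has copy bound $|R|$.

Some authors require all registers to be empty at the start. This is achieved by a new initial state with updates $\iota\circ\sigma_{q_0,c}$ and output $\iota(\omega_{q_0})$. Some allow $\omega_q$ to be undefined, which is simulated by outputting a fresh letter. Neither convention affects our results.

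\section{Conjunctions in free monoids}

In this section we prove Theorem~\ref{thm:and}. Fix $k\ge1$.

\subsection{Nested commutators without inverses}

Let us first explain the idea. Take distinct words $A,B$ of equal length, a word $X\in\{A,B\}$, and a word $W\in\{\eps,A\}$. Then $WX\neq XW$ holds exactly when $X=B$ and $W=A$. Comparing $WX$ with $XW$ thus plays the role of a commutator. However, this step cannot be iterated as it stands. When the two words are equal, their common value can be $A$, $B$ or $AA$, whereas the next step needs one fixed word in the role of $A$.

We therefore carry along further words in $\{A,B\}$, one for each place where the conjunction can fail for the first time. Exactly one word of the resulting list equals $B$. We spread the list over a periodic word $AA\cdots A$, with gaps that depend on single bits, in such a way that this $B$ \emph{always lands at the same position}. The whole word is then constant, and exchanging $W$ with $X$ either does nothing or moves the $B$ by one block.

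The two possible results are the next pair of words. Let $A_0=a$, $B_0=b$ and
\begin{equation}\label{eq:AB}
A_{i+1}=A_i^{2i}\;A_iB_i\;A_i^{i(i+1)},\qquad B_{i+1}=A_i^{2i}\;B_iA_i\;A_i^{i(i+1)}.
\end{equation}
By induction, $|A_i|=|B_i|=i!\,(i+1)!$ and $A_i\ne B_i$. In the free group, the elements $g_i=A_i^{-1}B_i$ are nested commutators: $g_{i+1}$ is a conjugate of $g_i^{-1}A_i^{-1}g_iA_i$.

For $\alpha\in\{0,1\}^k$ let $\lambda(\alpha)\in[0,k]$ be the number of leading ones of $\alpha$. Consider the alphabet
\[ \Gamma=\{x_0,\dots,x_{k+1}\}\cup\{u_{l,e},v_{l,e}\mid 1\le l\le k,\ e\in\{0,1\}\}. \]
For $0\le i\le k$ define the morphism $\varphi_{i,\alpha}\colon\Gamma^*\to\{a,b\}^*$ by
\begin{gather*}
\varphi_{i,\alpha}(u_{l,e})=\begin{cases}A_i&\text{if }\alpha_l=e,\\ \eps&\text{otherwise,}\end{cases}
\qquad
\varphi_{i,\alpha}(v_{l,e})=\begin{cases}B_i&\text{if }\alpha_l=e,\\ \eps&\text{otherwise,}\end{cases}\\
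\varphi_{i,\alpha}(x_j)=\begin{cases}B_i&\text{if }j=\min\{i,\lambda(\alpha)\},\\ A_i&\text{otherwise.}\end{cases}
\end{gather*}
Note that $\varphi_{i,\alpha}(x_{k+1})=A_i$ for all $\alpha$. The following proposition says that one can pass from level $i$ to level $i+1$ without knowing $\alpha$.

\begin{proposition}\label{prop:step}
For every $0\le i<k$ there is a morphism $\theta_i\colon\Gamma^*\to\Gamma^*$ such that
\[ \varphi_{i,\alpha}\circ\theta_i=\varphi_{i+1,\alpha}\qquad\text{for all }\alpha\in\{0,1\}^k. \]
It satisfies $|\theta_i(y)|\le3(i+1)^2$ for all $y\in\Gamma$ and can be computed in space $\Oh(\log(k+1))$.
\end{proposition}

\begin{proof}
For $u=u_{l,e}$ and $v=v_{l,e}$ we imitate \eqref{eq:AB}:
\[ \theta_i(u)=u^{2i}\,uv\,u^{i(i+1)},\qquad \theta_i(v)=u^{2i}\,vu\,u^{i(i+1)}. \]
Under $\varphi_{i,\alpha}$ these words become $A_{i+1}$ and $B_{i+1}$ if $\alpha_l=e$, and both become empty otherwise, as required.

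For $0\le m\le k+1$ and $0\le j\le i$ define the three-letter word
\[
S_{m,j}=\begin{cases}
x_j\;u_{i+1,0}\;u_{i+1,1}&\text{if } j<i \text{ and } m=j,\\
u_{i+1,1}\;x_j\;u_{i+1,0}&\text{if } j=i \text{ and } m=i,\\
u_{i+1,0}\;x_j\;u_{i+1,1}&\text{if } j=i \text{ and } m=i+1,\\
u_{i+1,0}\;u_{i+1,1}\;x_j&\text{otherwise.}
\end{cases}
\]
With products taken in increasing order of $j$, let
\begin{equation}\label{eq:theta}
\theta_i(x_m)=\prod_{j=0}^{i}\Big(u_{j+1,0}^{\,2(i-j)}\;S_{m,j}\Big)\cdot\prod_{j=0}^{i}u_{j+1,1}^{\,2(i-j)}.
\end{equation}
This word has length $2i(i+1)+3(i+1)\le3(i+1)^2$. The words $\theta_i(u)$ and $\theta_i(v)$ have length $(i+1)(i+2)\le 3(i+1)^2$. The space bound is immediate from the formulas.

Now fix $\alpha$ and $m$. Write $\varphi=\varphi_{i,\alpha}$, $A=A_i$, $B=B_i$, $\lambda=\lambda(\alpha)$ and $\mu=\min\{i,\lambda\}$. The word $\varphi(\theta_i(x_m))$ is a concatenation of blocks $A$ and $B$. Exactly one block is $B$, namely the image of the letter $x_\mu$ in $S_{m,\mu}$. We determine the number of blocks and the position of this $B$.

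\medskip\noindent\emph{Claim 1: There are $2(i+1)+i(i+1)$ blocks.}

\smallskip\noindent
For each $l$, one of $\varphi(u_{l,0})$ and $\varphi(u_{l,1})$ is $A$ and the other is empty. Hence every $S_{m,j}$ contributes two blocks. The two powers with index $j$ in \eqref{eq:theta} together contribute $2(i-j)$ blocks, and $\sum_{j=0}^i2(i-j)=i(i+1)$.

\medskip\noindent\emph{Claim 2: Exactly $2i$ blocks precede $\varphi(S_{m,\mu})$.}

\smallskip\noindent
For $j<\mu$ we have $\alpha_{j+1}=1$, so the power in front of $S_{m,j}$ contributes nothing. The words $S_{m,0},\dots,S_{m,\mu-1}$ contribute $2\mu$ blocks. The power in front of $S_{m,\mu}$ contributes $2(i-\mu)$ blocks: for $\mu=i$ its exponent is zero, and for $\mu<i$ we have $\mu=\lambda$ and hence $\alpha_{\mu+1}=0$. The total is $2i$.

\medskip\noindent\emph{Claim 3: $\varphi(S_{m,\mu})=BA$ if $m=\min\{i+1,\lambda\}$, and $\varphi(S_{m,\mu})=AB$ otherwise.}

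\smallskip\noindent
Suppose first that $\lambda<i$. Then $\mu=\lambda=\min\{i+1,\lambda\}$. The first case in the definition of $S_{m,\mu}$ applies for $m=\mu$ and gives $BA$. The last case applies for all other $m$ and gives $AB$.

Suppose now that $\lambda\ge i$. Then $\mu=i$ and $\min\{i+1,\lambda\}=i+\alpha_{i+1}$. For $m=i$ we obtain $BA$ if $\alpha_{i+1}=0$ and $AB$ if $\alpha_{i+1}=1$. For $m=i+1$ it is the other way round. All other $m$ give $AB$. This proves Claim~3.

\medskip
By Claims 1 and 2 we have $\varphi(\theta_i(x_m))=A^{2i}\,\varphi(S_{m,\mu})\,A^{i(i+1)}$. By Claim~3 and \eqref{eq:AB}, this word is $\varphi_{i+1,\alpha}(x_m)$.
\end{proof}

As an example take $k=2$ and $i=1$, so that $A=ab$ and $B=ba$. The four non-empty factors of $\theta_1(x_2)$ in \eqref{eq:theta} have the following images under $\varphi_{1,\alpha}$:
\[
\begin{array}{c|cccc|c}
\alpha & u_{1,0}^2 & u_{2,0}u_{2,1}x_0 & u_{2,0}x_1u_{2,1} & u_{1,1}^2 & \text{product}\\ \hline
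00,\ 01 & AA & AB & AA & \eps & AA\,AB\,AA\\
10 & \eps & AA & AB & AA & AA\,AB\,AA\\
11 & \eps & AA & BA & AA & AA\,BA\,AA
\end{array}
\]

\subsection{Proof of Theorem~\ref{thm:and}}

Let $F=\theta_0(\theta_1(\cdots\theta_{k-1}(x_k)\cdots))$. By Proposition~\ref{prop:step} we have $|F|\le3^k(k!)^2$ and $\varphi_{0,\alpha}(F)=\varphi_{k,\alpha}(x_k)$. The latter word is $B_k$ if $\lambda(\alpha)=k$ and $A_k$ otherwise.

For every $y\in\Gamma$, the word $\varphi_{0,\alpha}(y)$ lies in $\{a,b,\eps\}$ and depends on at most one bit of $\alpha$. Indeed, $x_0$ is always mapped to $b$ and every other $x_j$ to $a$, while the images of $u_{l,e}$ and $v_{l,e}$ depend only on $\alpha_l$. So every letter of $F$ can be read as an instruction, and this gives $P_k$.

The letters of $F$ can be enumerated by a depth-first traversal of the $k$ substitutions. On each level it suffices to store one letter of $\Gamma$ and one position in its image, which takes $\Oh(\log(k+1))$ bits. \qed

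\section{Transducers with difficult equivalence problems}

We now reduce the intersection problem to equivalence problems. In this section $M_1,\dots,M_k$ are DFAs over $\Delta$ with pairwise disjoint state sets $Q_1,\dots,Q_k$. Let $Q$ be the union of these sets and $\delta$ the union of the transition functions. Put $\acc(q)=1$ if $q$ is accepting and $\acc(q)=0$ otherwise, and let $Q_{l,e}=\{q\in Q_l\mid\acc(q)=e\}$. For $w\in\Delta^*$ let $\alpha(w)\in\{0,1\}^k$ be the vector whose $l$-th entry is $1$ exactly when $M_l$ accepts $w$.

Registers simulate a DFA in the usual way, by passing a word from state to state. A \emph{bank for $M_l$ with token $s\in\{a,b\}^*$} is a family of registers $(r_q)_{q\in Q_l}$ with
\[
\iota(r_q)=\begin{cases}s&\text{if $q$ is the initial state of $M_l$,}\\ \eps&\text{otherwise,}\end{cases}
\qquad
\sigma_c(r_q)=\prod_{p\in Q_l,\ \delta(p,c)=q}r_p .
\]
Products over states are taken in some fixed order. By induction on $|w|$,
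\begin{equation}\label{eq:bank}
\nu_w(r_q)=\begin{cases}s&\text{if $M_l$ is in state $q$ after reading $w$,}\\ \eps&\text{otherwise.}\end{cases}
\end{equation}
Since $M_l$ is deterministic, each $r_p$ occurs exactly once in $\prod_{q\in Q_l}\sigma_c(r_q)$.

\subsection{Proofs of Theorems~\ref{thm:hdt0l} and \ref{thm:hd0l}}

We feed the banks into a pipeline that applies one morphism $\theta_i$ per input letter.

\begin{proposition}\label{prop:pipeline}
From $M_1,\dots,M_k$ one can compute in logspace two finite-copying HDT0L systems $T,T'$ with input alphabet $\Delta$, output alphabet $\{a,b\}$ and $2|Q|+\Oh(k^2)$ registers, such that $T$ and $T'$ differ exactly on the inputs $wz$ where all $M_l$ accept $w$ and $|z|=k+1$.
\end{proposition}

\begin{proof}
The two systems have the same registers, initial valuation and updates. For every $l$ we take a bank $(a_q)_{q\in Q_l}$ with token $a$ and a bank $(b_q)_{q\in Q_l}$ with token $b$. For $U\subseteq Q_l$ write $a_U=\prod_{q\in U}a_q$ and $b_U=\prod_{q\in U}b_q$.

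In addition, there is an initially empty register $y^{(i)}$ for all $y\in\Gamma$ and $0\le i\le k$. For $E\in\Gamma^*$ let $E^{(i)}$ be the word obtained by attaching the superscript $(i)$ to every letter of $E$. For every $c\in\Delta$ these registers are updated by
\begin{align*}
\sigma_c(u_{l,e}^{(0)})&=a_{Q_{l,e}}, & \sigma_c(x_0^{(0)})&=b_{Q_1},\\
\sigma_c(v_{l,e}^{(0)})&=b_{Q_{l,e}}, & \sigma_c(x_j^{(0)})&=a_{Q_1}\quad(1\le j\le k+1),
\end{align*}
and by $\sigma_c(y^{(i+1)})=\theta_i(y)^{(i)}$ for $y\in\Gamma$ and $0\le i<k$. The output expression of $T$ is $x_k^{(k)}$ and that of $T'$ is $x_{k+1}^{(k)}$. All of this is computable in logspace.

We claim that for all $y\in\Gamma$ and $0\le i\le k$,
\begin{itemize}
\item[(a)] $\nu_w(y^{(i)})=\eps$ whenever $|w|\le i$, and
\item[(b)] $\nu_{wz}(y^{(i)})=\varphi_{i,\alpha(w)}(y)$ for all $w,z\in\Delta^*$ with $|z|=i+1$.
\end{itemize}
For $i=0$, statement (a) is the initialization and (b) follows from \eqref{eq:bank}. For the induction step we use the identity
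\[ \nu_{w'c}(y^{(i+1)})=\nu_{w'}(\theta_i(y)^{(i)}). \]
If $|w'|\le i$, the right-hand side is empty by induction. Together with the initialization this gives (a) for $i+1$. If $w'=wz'$ with $|z'|=i+1$, the right-hand side is $\varphi_{i,\alpha(w)}(\theta_i(y))$ by induction. By Proposition~\ref{prop:step} this equals $\varphi_{i+1,\alpha(w)}(y)$, which gives (b) for $i+1$.

By (a), both systems output $\eps$ on inputs of length at most $k$. Every longer input has the form $wz$ with $|z|=k+1$. By (b) we then have $T'(wz)=A_k$, whereas $T(wz)$ is $B_k$ if all $M_l$ accept $w$ and $A_k$ otherwise.

It remains to give a copy bound. Let $L=3^k(k!)^2$. Applying at most $k$ updates to an output expression yields a word of length at most $L$. Applying $k+1$ updates yields a concatenation of at most $L$ factors, each of which is a product of pairwise distinct registers from one bank. Further updates preserve this form, because the DFAs are deterministic. Hence $L\,|Q|$ is a copy bound.
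\end{proof}

The systems $T$ and $T'$ are equivalent if and only if the DFAs accept no common word. Theorem~\ref{thm:hdt0l} therefore follows from Kozen's theorem and the closure of $\PSPACE$ under complement. If $|\Delta|=1$ then $T$ and $T'$ are HD0L systems, so Theorem~\ref{thm:hd0l} follows from Lemma~\ref{lem:unary}. \qed

\subsection{Applications}\label{sec:applications}

With several input letters, the final morphism $\iota$ is not needed for hardness.

\begin{corollary}
Equivalence is $\PSPACE$-hard for
\begin{itemize}
\item DT0L systems with three input letters, and
\item total deterministic top-down tree-to-string transducers, even on monadic input trees.
\end{itemize}
\end{corollary}

\begin{proof}
Take HDT0L systems $T,T'$ as in Theorem~\ref{thm:hdt0l}, with output expressions $\omega,\omega'$, and make their register sets $R,R'$ disjoint. Both DT0L systems have the alphabet $R\cup R'\cup\{a,b\}$ and the start word $\omega\omega'$, and all their morphisms fix $a$ and $b$. For $c\in\Delta$, both apply the update of $T$ on $R$ and the update of $T'$ on $R'$. For a new input letter $\#$, the first system applies the initial valuation of $T$ and erases $R'$. The second applies the initial valuation of $T'$ and erases $R$.

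The two derived words coincide until the morphism for $\#$ is first applied. They then become $T(w)$ and $T'(w)$, where $w$ lists the previously applied letters in reverse order, and they never change again. So the DT0L systems are equivalent exactly when $T$ and $T'$ are.

For the second statement, regard the registers as states and the output expression as the axiom. In state $x$, the transducer rewrites a unary symbol $c$ according to $\sigma_c(x)$ and the leaf symbol to $\iota(x)$. It is total, and it outputs $T(c_1\cdots c_n)$ on the tree $c_n(\cdots c_1(\mathrm{leaf})\cdots)$.
\end{proof}

The linear bound for marked D0L systems \cite{Hon12} has no polynomial counterpart for HD0L systems.

\begin{corollary}
For infinitely many $n$ there are inequivalent HD0L systems with $n$ registers whose first $2^{\Omega(\sqrt{n\log n})}$ outputs agree.
\end{corollary}

\begin{proof}
Let $p_l$ be the $l$-th prime, and let $M_l$ be the cycle of length $p_l$ that accepts the lengths congruent to $-1$ modulo $p_l$. The shortest word accepted by $M_1,\dots,M_k$ has length $p_1\cdots p_k-1\ge k!-1$. The systems from Proposition~\ref{prop:pipeline} have $n=\Oh(k^2\log k)$ registers, so $\sqrt{n\log n}=\Oh(k\log k)$.
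\end{proof}

\subsection{Proof of Theorem~\ref{thm:copyless}}

A copyless transducer cannot run the pipeline. Instead, we give every instruction of $P_k$ its own banks.

\begin{proposition}\label{prop:copyless}
From DFAs $M_1,\dots,M_k$ of total size $n$ one can compute in space $\Oh(k\log k+\log n)$ two copyless HDT0L systems of size $2^{\Oh(k\log k)}n^{\Oh(1)}$ that differ exactly on the words accepted by all $M_l$.
\end{proposition}

\begin{proof}
Let $(l_t,s_{t,0},s_{t,1})$ for $1\le t\le L$ be the instructions of the program $P_k$ from Theorem~\ref{thm:and}. For all $t$ and $e\in\{0,1\}$, the system $T$ has a bank $(r_{t,e,q})_{q\in Q_{l_t}}$ for $M_{l_t}$ with token $s_{t,e}$. Its output expression is
\[ \omega=\prod_{t=1}^{L}\ \prod_{q\in Q_{l_t}}r_{t,\acc(q),q}. \]
This system is copyless, and \eqref{eq:bank} gives $T(w)=P_k(\alpha(w))$. The system $T'$ has a single register, which is initialized with $A_k=P_k(0,\dots,0)$, never changed, and used as the output. Correctness and the bounds follow from Theorem~\ref{thm:and}.
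\end{proof}

\begin{lemma}\label{lem:balance}
Fix a machine $M$ as in Lemma~\ref{lem:tape}. Given $m\ge2$ and an input $x$ with $|x|\le m^2$, one can compute in space $\Oh(\sqrt{m\log m})$ two copyless SSTs that are inequivalent if and only if $M$ accepts $x$ within $m$ work cells. Their size $N$ satisfies $\log N=\Oh(\sqrt{m\log m})$ and hence $\log^2N/\log\log N=\Oh(m)$.
\end{lemma}

\begin{proof}
Compose Lemma~\ref{lem:tape} with Proposition~\ref{prop:copyless} for $k=\lceil\sqrt{m/\log m}\,\rceil$, recomputing bits of the intermediate result when they are needed. Both $m/k$ and $k\log k$ are in $\Oh(\sqrt{m\log m})$. The last estimate holds because $t^2/\log t$ is increasing for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copyless}]
For (i), take a language $K\in\NSPACE(n)$ that is not accepted in nondeterministic space $o(n)$. Let $M$ accept the complement of $K$ in linear space. Lemma~\ref{lem:balance} with $m=\Theta(|x|)$ produces, in space $o(|x|)$, two copyless SSTs that are equivalent exactly when $x\in K$. A nondeterministic algorithm for equivalence with space $o(\log^2N/\log\log N)$ would therefore accept $K$ in space $o(|x|)$, a contradiction.

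For (ii), consider a 3-CNF formula with $h$ clauses. After renaming the variables it has length $\Oh(h\log h)$, and a fixed machine can guess and verify a satisfying assignment within $m=\Theta(h)$ cells. The reduction from Lemma~\ref{lem:balance} takes time $2^{\Oh(\sqrt{h\log h})}$. An algorithm for equivalence with running time $N^{o(\log N/\log\log N)}$ would then decide satisfiability in time $2^{o(h)}$.

For (iii), take a graph with vertex set $V$ and a number $h\ge2$. For $1\le i<j\le h$, a DFA with $\Oh(h|V|)$ states accepts the words in $V^h$ whose $i$-th and $j$-th letters are adjacent. These $\binom h2$ DFAs accept a common word exactly when there is an $h$-clique. By Proposition~\ref{prop:copyless}, a polynomial time algorithm for equivalence would decide this in time $2^{\Oh(h^2\log h)}|V|^{\Oh(1)}$.
\end{proof}

\section{Finite-copying transducers in polynomial space}

By Theorem~\ref{thm:hdt0l}, only the upper bound in Theorem~\ref{thm:finite} remains to be shown. We use the standard encoding of concatenation by polynomials, as in \cite{Hon00,SMK18,BDSW17}. A copy bound limits the degrees of these polynomials, so that linear algebra can replace Hilbert's basis theorem.

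\subsection{Short counterexamples}

We need the following result of Weber and Seidl.

\begin{theorem}[\cite{WS91}]\label{thm:ws}
Consider a nondeterministic finite automaton with $n$ states. If the number of its accepting runs on a word is bounded independently of the word, then it is at most $5^{n/2}n^n$. Whether such a bound exists is decidable in polynomial time.
\end{theorem}

\begin{lemma}\label{lem:copybound}
One can decide in polynomial time whether an SST is finite-copying. A finite-copying SST of size $N$ has a copy bound $D\le 5^{N/2}N^N$.
\end{lemma}

\begin{proof}
Say that the expressions $\omega_p$ and $\sigma_{p,c}(y)$, for $c\in\Delta$ and $y\in R$, belong to the state $p$. For a reachable state $q$ we define a nondeterministic automaton. Its states are the at most $N$ occurrences of registers in the expressions of the SST. From each occurrence in $\sigma_{p,c}(y)$ there is a $c$-labelled transition to every occurrence of $y$ in an expression that belongs to $\delta(p,c)$. The initial states are the occurrences in expressions belonging to $q$. The final states are the occurrences in output expressions.

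Unfolding the definition of $\omega_{q,z}$ gives a bijection between its occurrences of registers and the accepting runs on $z$. Both claims now follow from Theorem~\ref{thm:ws}.
\end{proof}

Let $\beta=|\Sigma|+1$ and identify $\Sigma$ with the digits $1,\dots,\beta-1$. For $s\in\Sigma^*$ let $\num(s)$ be the number with base-$\beta$ expansion $s$, and let $\pow(s)=\beta^{|s|}$. The mapping $\num$ is injective, and
\begin{equation}\label{eq:num}
\num(st)=\num(s)\,\pow(t)+\num(t),\qquad \pow(st)=\pow(s)\,\pow(t).
\end{equation}

\begin{lemma}\label{lem:short}
Let $T,T'$ be inequivalent finite-copying SSTs of total size $N$. Then there is an input $w$ with $T(w)\ne T'(w)$ such that $w$, $T(w)$ and $T'(w)$ have length $2^{\Oh(N^2\log N)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:copybound} there is a common copy bound $D=2^{\Oh(N\log N)}$. Taking the product of the state sets and the disjoint union of the register sets, we may assume that $T$ and $T'$ differ only in their output expressions. There are at most $N^2$ states and at most $N$ registers, and $D$ is still a copy bound.

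For an input $u$, let $\xi(u)$ be the vector of the $2|R|$ numbers $\num(\nu_u(x))$ and $\pow(\nu_u(x))$ with $x\in R$. By \eqref{eq:split} and \eqref{eq:num}, for every reachable state $q$ and every $z\in\Delta^*$ there is an integer polynomial $f_{q,z}$ of degree at most $D$ such that
\[ \num(T(uz))-\num(T'(uz))=f_{q,z}(\xi(u))\qquad\text{whenever }\delta(q_0,u)=q. \]
These polynomials lie in a rational vector space of dimension at most $(D+1)^{2N}$.

Let $w$ be a shortest input with $T(w)\neq T'(w)$, and fix a state $q$. Let $w=u_1z_1=\dots=u_hz_h$ with $|u_1|<\dots<|u_h|$ be the factorizations with $\delta(q_0,u_i)=q$. For $i<j$ the word $u_iz_j$ is shorter than $w$, so $f_{q,z_j}(\xi(u_i))=0$. On the other hand, $f_{q,z_i}(\xi(u_i))\ne0$. Thus $f_{q,z_1},\dots,f_{q,z_h}$ are linearly independent, and $h\le(D+1)^{2N}$. Summing over $q$ gives $|w|<N^2(D+1)^{2N}$.

Finally, $T(w)$ arises from an output expression by applying $|w|$ updates and then $\iota$. Each of these steps replaces at most $D$ occurrences of registers by words of length at most $N$. Hence $|T(w)|\le N+(|w|+1)DN$, and the same holds for $T'$.
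\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

We describe a nondeterministic algorithm for inequivalence. It first guesses a modulus $p\ge2$ with $\Oh(N^2\log N)$ bits, and then guesses an input letter by letter. For both transducers it stores the current state and, for every register, the values of $\num$ and $\pow$ modulo $p$. These are updated with \eqref{eq:num}. The algorithm accepts as soon as the $\num$-values of the two outputs differ modulo $p$. It uses polynomial space, and it accepts only inequivalent transducers.

Conversely, suppose that $T$ and $T'$ are inequivalent, and take $w$ from Lemma~\ref{lem:short}. The non-zero integer $\num(T(w))-\num(T'(w))$ has $\ell=2^{\Oh(N^2\log N)}$ bits and hence at most $\ell$ prime divisors. So one of the first $\ell+1$ primes does not divide it. This prime has $\Oh(N^2\log N)$ bits, and the algorithm accepts when it guesses this prime and $w$.

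By Savitch's theorem, inequivalence and hence equivalence belong to $\PSPACE$. \qed

\end{document}
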